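# Complementarity and Sorting in Sparse Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing methods for measuring complementarities between workers and firms require large firms, finitely many types, or a known functional form. We show that none of these is needed. In the wage equation $Y=g(\alpha,\psi)+\varepsilon$, where the increasing function $g$ and the error distribution are both unknown, we construct an estimator that consistently recovers the distribution of wages under every reallocation of workers to jobs. It uses a single network in which workers hold at most two jobs and firms have bounded size. Three movers per firm can suffice. Types may be continuous, and no model of mobility is specified. The network must be well connected, and movers' types must satisfy an overlap condition. We also prove an identification result for wage functions that are not monotone in the firm's type.

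## 1 Introduction

Matched data on workers and firms are used to study how the latent characteristics of the two sides combine to determine wages, and who works for whom. These data form a sparse network. A worker is seen with one or two employers, and many firms are tied to the rest of the economy by a handful of job movers.

One approach treats heterogeneity as fixed effects and specifies the functional form. In the additive model of Abowd, Kramarz and Margolis (1999, AKM), variance components can be estimated without bias in sparse networks (Kline, Saggio and Sølvsten, 2020). Bonhomme and Dano (2024) show that functional differencing (Bonhomme, 2012) yields moment restrictions in parametric nonlinear network models, and they leave identification and estimation open. Crippa (2026) uses four-cycles to estimate a single complementarity parameter. Bonhomme, Jochmans and Weidner (2024) reduce incidental parameter bias in general likelihood models when the effects are measured with increasing precision.

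However, these methods require knowing the wage function up to a few parameters. Restrictions implied by additivity are rejected in Italian data (Huang et al., 2026), and theory does not single out a replacement.

Another approach leaves the wage function free and restricts heterogeneity. Bonhomme, Lamadon and Manresa (2019) and Lentz, Piyapromdee and Robin (2023) assume finitely many types and rely on large firms. Jochmans (2025), in the identification result closest to ours, dispenses with large firms by treating both sides as discrete random effects.

With continuous types, however, available methods need many observations per agent. This is so both in equilibrium search models (Hagedorn, Law and Manovskii, 2017) and in the estimation of monotone matrices (Mao, Pananjady and Wainwright, 2020). Crippa (2026) finds that recovering an unrestricted increasing wage function together with every agent's type calls for networks much richer than those seen in practice.

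In this paper we show that the wage function and the sorting pattern can be recovered nonparametrically with small firms, provided one aims at distributions rather than individual types. Theorem 1 establishes that a minimum distance estimator recovers counterfactual wages up to a relabeling of the matches, uniformly over reallocations. Variance decompositions, measures of complementarity, and gains from reallocation are then consistently estimable. The network conditions are familiar from the linear model: a spectral gap, as in Jochmans and Weidner (2019), and the leave-one-out connectivity of Kline, Saggio and Sølvsten (2020). To our knowledge, no earlier result allows for continuous types on both sides and an unknown wage function when degrees are bounded.

The proof borrows three ideas. We describe a large network by the empirical distribution of its neighborhoods, as in Benjamini and Schramm (2001). We use leave-out constructions, as in Kline, Saggio and Sølvsten (2020). We remove errors of unknown distribution by adapting the argument of Gassiat, Le Corff and Lehéricy (2022). The new steps show that monotonicity makes types nearly determined by nearby error-free wages, and that this forces any two models that fit the data to be relabelings of each other.

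Our results concern identification and consistency. We do not provide a rate of convergence or a fast algorithm.

Section 2 presents the model and Section 3 the main result. Section 4 explains where the information comes from. Section 5 considers non-monotone wages and matching sets, and Section 6 discusses estimation in practice. Proofs are in the Appendix.

## 2 A wage model with two-sided heterogeneity

### 2.1 Description and examples

There are $J$ firms and $n$ matches. Match $e$ pairs a worker with a firm $j(e)$. A worker has either one match, or two matches in different firms, in which case she is a *mover*. Worker $i$ has type $\alpha_i\in\mathbb R$, firm $j$ has type $\psi_j\in\mathbb R$, and $A$ collects all types. We write $\alpha_e$ and $\psi_e$ for the types of the two parties to match $e$. We observe the network and one log wage per match,

$$Y_e=g(\alpha_e,\psi_e)+\varepsilon_e. \tag{1}$$

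The AKM model has $g(\alpha,\psi)=\alpha+\psi$. Other examples are the CES specification in Bonhomme and Dano (2024) and the interaction model $\alpha+\psi+\beta\alpha\psi$ in Crippa (2026). Here $g$ is unknown.

The *mobility graph* has the firms as nodes and one edge for each mover. Its Laplacian is the matrix of the quadratic form $\sum(x_j-x_{j'})^2$, where the sum runs over movers and $j,j'$ are the mover's two firms.

### 2.2 Probabilistic framework

We condition on the network and on firm types. The errors are i.i.d. with unknown distribution $F$, and are independent of worker types. Thus mobility is exogenous.

Fix a constant $L>1$ and define three sets.

- $\mathcal G$ contains the functions $g:\mathbb R^2\to\mathbb R$ with $|g(0,0)|\le L$ whose difference quotients in each argument lie in $[1/L,L]$.
- $\mathcal F$ contains the distributions with mean zero and variance at most $L$.
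- $\mathcal A_n$ contains the type vectors with $\frac1n\sum_e\exp\{(\alpha_e^2+\psi_e^2)/L\}\le L$.

**Assumption 1 (wages).** *$g\in\mathcal G$, $F\in\mathcal F$, and $\Pr(A\in\mathcal A_n)\to1$.*

Types may be discrete, continuous, or unbounded with normal tails. A function with these slope bounds on a rectangle extends to the plane with the same bounds. The examples above are therefore covered on compact rectangles where their slopes are positive.

**Assumption 2 (network).** *Each firm has at most $D$ matches. The second smallest eigenvalue of the Laplacian is at least $\gamma>0$. The mobility graph remains connected after removing any one mover.*

Assumption 2 can be checked in the data. A random three-regular mobility graph satisfies it with probability approaching one, although it has a bounded expected number of cycles of each length (Wormald, 1999; Friedman, 2008).

**Assumption 3 (overlap).** *There are a distribution $\nu$, whose support contains all worker types, and a continuous function $\kappa:\mathbb R^2\to(0,1]$, such that for every mover $i$ between firms $j$ and $j'$ and every Borel set $B$,*

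$$\Pr(\alpha_i\in B\mid\text{types of all other workers})\ge\kappa(\psi_j,\psi_{j'})\,\nu(B).$$

Assumption 3 says that a mover's employers do not rule out any type. It allows for strong sorting and for dependence across workers. For example, it holds if movers' types are independent normals with a common variance and means that are a fixed linear function of their employers' types. Neither $\nu$ nor $\kappa$ needs to be known.

We let $n\to\infty$ with $L,D,\gamma,\kappa,\nu$ fixed. Everything else, including $g$ and $F$, may depend on $n$.

## 3 Matching local wage distributions

### 3.1 Estimator

Let $\ell=\lceil4/\gamma\rceil$. Color the movers so that, for any two movers of the same color, the firms of one are more than $2\ell$ steps from the firms of the other in the mobility graph. A greedy coloring uses a number of colors that is bounded in terms of $D$ and $\gamma$.

Call two matches adjacent if they share a worker or a firm. The *neighborhood* of radius $\rho$ of match $e$ consists of the matches within distance $\rho$ of $e$. Its *shape* is its isomorphism class as a worker-firm network, with $e$ marked and colors recorded. There are finitely many shapes of each radius.

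For $z\in\mathbb R^n$, let $z_{e,\rho}$ list the entries of $z$ in this neighborhood. The entry of $e$ comes first, and the order is set by an isomorphism with a fixed representative of the shape. We write $e\in s$ when the neighborhood of $e$ has shape $s$.

Given a candidate $(g,F,A)$, let $z_e=g(\alpha_e,\psi_e)$ be its error-free wages and $\varphi_F$ the characteristic function of $F$. Define

$$Q(g,F,A)=\sum_{\rho\ge1}2^{-\rho}\sum_{s}\int\Big|\frac1n\sum_{e\in s}\Big(\exp(\boldsymbol i t'Y_{e,\rho})-\exp(\boldsymbol i t'z_{e,\rho})\prod_l\varphi_F(t_l)\Big)\Big|^2d\mathcal N(t), \tag{2}$$

where $s$ runs over the shapes of radius $\rho$, and $\mathcal N$ is the standard normal distribution of the appropriate dimension.

Let $(\widehat g,\widehat F,\widehat A)$ be a measurable minimizer of $Q$ over $\mathcal G\times\mathcal F\times\mathcal A_n$. One exists because $Q$ is continuous and this set is compact, under locally uniform convergence for $g$ and weak convergence for $F$.

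### 3.2 Counterfactual wages

Types have no natural units, so we state the result in terms of wages. Let

$$G_{e,e'}=g(\alpha_e,\psi_{e'})$$

be the expected log wage of the worker in match $e$ at the firm in match $e'$, and define $\widehat G$ likewise. The diagonal of $G$ describes the actual allocation. A permutation $\tau$ of the matches describes a reallocation.

**Theorem 1.** *Under Assumptions 1–3, the Lévy distance between $\widehat F$ and $F$ tends to zero in probability, and*

$$\min_\sigma\ \max_\tau\ \frac1n\sum_e\Big(\widehat G_{\sigma(e),\,\sigma(\tau(e))}-G_{e,\,\tau(e)}\Big)^2\ \overset{p}{\longrightarrow}\ 0, \tag{3}$$

*where $\sigma$ and $\tau$ range over all permutations of the matches.*

The permutation $\sigma$ is needed because individual types cannot be estimated consistently from a bounded number of noisy wages. The same $\sigma$ acts on rows and columns. It therefore preserves the diagonal, so (3) recovers who works for whom as well as the wage function.

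### 3.3 Average effects

Define the *worker effect* of match $e$ as the mean of row $e$ of $G$, and its *firm effect* as the mean of column $e$. In the additive model these are the AKM effects, up to constants. Define the *interaction* as $G_{e,e'}$ minus its row mean and its column mean, plus the overall mean.

**Proposition 2.** *Under Assumptions 1–3, replacing $G$ by $\widehat G$ changes each of the following quantities by $o_p(1)$:*

*(i) the variances of worker and firm effects across matches, and their covariance;*

*(ii) the average across matches of any fixed Lipschitz function of the worker effect, the firm effect, and $G_{e,e}$;*

*(iii) the mean squared interaction;*

*(iv) the largest and smallest values of $\frac1n\sum_eG_{e,\tau(e)}$ over reallocations $\tau$.*

## 4 Where the information comes from

On a subnetwork without cycles, any $g\in\mathcal G$ reproduces any vector of error-free wages: choose one type freely and solve for the others, match by match. With normal errors, completeness then implies that such a subnetwork carries no non-trivial functional differencing restriction. Under Assumption 2, almost all neighborhoods of a given radius may be of this kind. In this section we explain informally why Theorem 1 nevertheless holds.

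### 4.1 Firm types

Suppose that $g$ is known and that wages are observed without error. A trial value for one firm's type determines the types of its workers, then the types of their other employers, and so on. Since $g$ is increasing, a trial value that is too high makes every implied firm type too high. These mistakes cannot cancel, so they are small on average whenever the implied types have the right mean.

Under Assumption 2, the expected firm type at the end of a long random walk is close to the economy-wide mean for most starting points. Hence, given that one number, firm types are approximately functions of nearby wages. This remains true when any one color of movers is left out (Lemma 1).

### 4.2 Errors

It follows that a mover's error-free wage is nearly determined by other error-free wages. Her error is independent of them. This difference separates the two distributions (Lemma 2).

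### 4.3 Wage function

Now take a second model that generates the same local distributions of error-free wages, and use it to assign types to firms from the true wages. For each firm $j$ we obtain a map $u_j$. It translates a true worker type into the type that earns the same wage at $j$ in the second model.

A mover $i$ between $j$ and $j'$ has a single type in the second model, so $u_j(\alpha_i)\approx u_{j'}(\alpha_i)$. The two maps can be computed without her wages, and her type could have been anywhere in the support of $\nu$. They must therefore nearly agree on that support. The spectral gap then forces most firms to share one map, so the second model is a relabeling of the first.

**Remark 1.** Overlap cannot be dropped, even when every worker type is observed with every firm type. Let $g=\alpha+\psi+\alpha\psi$ on $[0,1]^2$, and take three equally large groups of firms with types $0,1,0$. Let movers between the first two groups have type $0$, and movers between the last two have type $1$. Such a network can satisfy Assumption 2. Yet its wages are reproduced exactly by an additive model with firm effects $0,1,-1$ and worker effects $0,2$.

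## 5 Non-monotone wages and matching sets

In search models such as Shimer and Smith (2000), some pairs never match, and wages need not increase with the firm's type (Eeckhout and Kircher, 2011). In this section we show that, when types are bounded, the wage function is identified in such settings too.

Fix an integer $r\ge1$. A *wage structure* consists of compact metric spaces of worker and firm types, a closed set $\mathcal M$ of feasible matches, a continuous function $g:\mathcal M\to\mathbb R$, and a mean-zero error distribution $F$. We require four conditions.

(a) A firm type pays different wages to different worker types.

(b) Two distinct firm types pay the same wage to at most $r-1$ worker types.

(c) The function $g$ has a unique maximizer $(\alpha^*,\psi^*)$.

(d) Starting from $\psi^*$, every type is reached in finitely many rounds. A worker type is reached if it can match with a firm type already reached. A firm type is reached if it can match with $r$ distinct worker types already reached.

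Condition (b) holds with $r=2$ when firms have their own intercepts and slopes. It also holds with $r=2$ when $g$ is strictly supermodular, as it is under Nash bargaining over strictly supermodular output. Condition (d) asks that matching sets overlap.

Call a finite worker-firm tree *admissible* if workers have at most two matches and firms at most $r+1$. On each admissible tree, wages follow (1). The joint distribution of types is arbitrary, except that its support is the set of all assignments under which every match is feasible.

**Proposition 3.** *Suppose two wage structures generate the same distribution of wages on every admissible tree. Then $F=\widetilde F$, and there are bijections $u$ of worker types and $v$ of firm types that map $\mathcal M$ onto $\widetilde{\mathcal M}$ and satisfy*

$$g(\alpha,\psi)=\widetilde g(u(\alpha),v(\psi))\quad\text{on }\mathcal M.$$

Proposition 3 identifies the wage function and the set of feasible matches, but it makes no claim about how often each match occurs. Unlike Theorem 1, it relies on the boundary of the support. The proof uses wage patterns that force a type, which play the role of synchronizing words in symbolic dynamics (Lind and Marcus, 1995).

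## 6 Remarks on estimation

The criterion (2) is not convex, and the proof of Theorem 1 combines deconvolution with a compactness argument. We expect convergence to be slow without further restrictions. A parametric form for $g$ can be imposed by minimizing over a closed subset of $\mathcal G$ that contains the truth, and the proof is unchanged. The theorem shows that such a form is not what identifies complementarity.

Rates of convergence, confidence sets, and computation remain open. So do extensions to errors whose distribution depends on types, and to mobility that responds to past errors.

# APPENDIX

Throughout, $C$ denotes a constant that depends only on $L$, $D$ and $\gamma$. For a set $S$ of firms, $\partial S$ is the set of movers with exactly one firm in $S$. Applying the spectral gap to the indicator of $S$ gives

$$|\partial S|\ge\gamma\,|S|\,(J-|S|)/J. \tag{4}$$

Leave-one-out connectivity gives $|\partial S|\ge2$ for every non-empty proper subset $S$. In particular, $2J\le n\le DJ$, and movers account for a share at least $2/D$ of matches.

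## A Two lemmas

### A.1 Recovering firm types from error-free wages

Let $\lambda=1-\gamma^2/(128D^2)$.

**Lemma 1.** *Fix a color $m$, an integer $k\ge1$, a function $g\in\mathcal G$, and $c\in\mathbb R$. Under Assumption 2 there are functions $R^m_j:\mathbb R^n\to\mathbb R$, one for each firm, with the following properties.*

*(i) $R_j^m(z)$ depends only on the wages of movers whose color is not $m$ and whose firms are within $2k$ steps of $j$. The function is determined by $g$, $c$, and that part of the network. Its Lipschitz constant is bounded in terms of $k$ and $L$.*

*(ii) If $z_e=g(\alpha_e,\psi_e)$ for some $A\in\mathcal A_n$, and $c=\frac1J\sum_j\psi_j$, then*

$$\frac1J\sum_j|R_j^m(z)-\psi_j|\le C\lambda^k.$$

**Proof.** We first show that removing color $m$ preserves expansion. Let $S$ be connected in the mobility graph, with $|S|\le J/2$, and let $b$ be the number of movers of color $m$ in $\partial S$.

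If $b\le1$, then $b\le|\partial S|/2$. If $b\ge2$, the firms of these movers that lie in $S$ are more than $2\ell$ steps apart. The balls of radius $\ell$ around them are disjoint, and each contains at least $\ell$ firms of $S$ because $S$ is connected. Hence $b\le|S|/\ell\le\gamma|S|/4\le|\partial S|/2$, by (4).

In both cases $\partial S$ contains at least $\gamma|S|/4$ movers of other colors. Summing over connected components extends this bound to every $S$ with $|S|\le J/2$.

Consider the random walk on firms that follows each incident mover of color other than $m$ with probability $1/(2D)$, and otherwise stays put. Its transition matrix $P$ is symmetric with non-negative eigenvalues. Cheeger's inequality (Levin and Peres, 2017, Chapter 13) bounds the second largest eigenvalue by $1-h^2/2$, where

$$h=\min_{0<|S|\le J/2}\frac1{|S|}\sum_{j\in S,\,j'\notin S}P_{jj'}.$$

We have shown that $h\ge\gamma/(8D)$, so this eigenvalue is at most $\lambda$.

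Now fix $z$. A step from $j$ to $j'$ along mover $i$ defines a map $x\mapsto x'$ through

$$g(a,x)=z_{ij},\qquad g(a,x')=z_{ij'}.$$

The first equation determines $a$, and the second then determines $x'$. This map is an increasing bijection of $\mathbb R$ with difference quotients in $[L^{-4},L^4]$, and it is Lipschitz in the two wages. A step that stays put defines the identity.

Let $\omega$ be a $k$-step walk whose starting point $\omega_0$ is uniform, so that its end point $\omega_k$ is uniform too. Let $\Phi_\omega$ be the composition of the maps along $\omega$. For each firm $v$, let $t_v$ be the unique solution of

$$\mathbb E[\Phi_\omega(t_v)\mid\omega_0=v]=c,$$

and set

$$R_j^m(z)=\mathbb E[\Phi_\omega(t_{\omega_0})\mid\omega_k=j].$$

Since the walk is reversible and the difference quotients of $\Phi_\omega$ lie in $[L^{-4k},L^{4k}]$, part (i) follows.

In part (ii), $\Phi_\omega(\psi_{\omega_0})=\psi_{\omega_k}$. For every walk starting at $v$, the difference $\Phi_\omega(t_v)-\psi_{\omega_k}$ thus has the sign of $t_v-\psi_v$. Hence

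$$\mathbb E\big[\,|\Phi_\omega(t_v)-\psi_{\omega_k}|\ \big|\ \omega_0=v\big]=|c-(P^k\psi)_v|.$$

Averaging over $v$ and using Jensen's inequality,

$$\frac1J\sum_j|R^m_j(z)-\psi_j|\le\frac1J\sum_v|c-(P^k\psi)_v|\le\lambda^k\Big(\frac1J\sum_j\psi_j^2\Big)^{1/2}\le C\lambda^k.\qquad\blacksquare$$

### A.2 Removing the errors

The next proof follows that of Theorem 1 in Gassiat, Le Corff and Lehéricy (2022). Their result requires tails lighter than normal. Condition (ii) below allows for normal tails.

**Lemma 2.** *Let $F$ and $\widetilde F$ have mean zero. Consider a family of pairs $(Z,\widetilde Z)$ of random vectors, each with a finite moment $\mathbb E\exp(c\|\cdot\|^2)$ for some $c>0$. Suppose that, for every pair, $Z+\varepsilon$ and $\widetilde Z+\widetilde\varepsilon$ have the same distribution, where the errors have i.i.d. coordinates with laws $F$ and $\widetilde F$ and are independent of $Z$ and $\widetilde Z$. Write $Z=(Z_1,W)$, with $Z_1$ scalar. Suppose that the following conditions hold, and that they also hold for the vectors $\widetilde Z$.*

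*(i) For every $t\in\mathbb C$, there is a $Z$ in the family such that $\mathbb E[\exp(\boldsymbol itZ_1)\mid W]$ is not almost surely zero.*

*(ii) There is no $v>0$ such that every $Z$ in the family is distributed as a random vector plus independent $\mathcal N(0,vI)$ noise.*

*Then $F=\widetilde F$, and $Z$ and $\widetilde Z$ have the same distribution for every pair.*

**Proof.** Near zero, let $q=\varphi_{\widetilde F}/\varphi_F$. For every pair, and all real $t$ near zero,

$$\varphi_Z(t)=\varphi_{\widetilde Z}(t)\prod_lq(t_l). \tag{5}$$

In particular, $q=\varphi_{Z_1}/\varphi_{\widetilde Z_1}$ near zero. The moment condition makes both of these functions entire, of order at most two. So $q$ extends to a meromorphic function on $\mathbb C$, which is the same for all pairs. For fixed small real values of the other coordinates, (5) extends to complex $t_1$.

Suppose $q(t_0)=0$. Then $\varphi_Z(t_0,w)=0$ for all small real $w$, and by analyticity for all real $w$. Hence $\mathbb E[\exp(\boldsymbol it_0Z_1)\mid W]=0$ for every $Z$, which contradicts (i). Exchanging the roles of $Z$ and $\widetilde Z$ shows that $q$ has no poles either.

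Thus $\varphi_{Z_1}$ and $\varphi_{\widetilde Z_1}$ have the same zeros, with the same multiplicities. By Hadamard's factorization theorem, two such functions of order at most two differ by the exponential of a polynomial of degree at most two. Hence $q(t)=\exp(c_1t+c_2t^2)$.

The errors have mean zero, so $c_1=0$. Since $q(-t)=\overline{q(t)}$ for real $t$, the constant $c_2$ is real. By (5) and analyticity, $\varphi_Z(t)=\varphi_{\widetilde Z}(t)\exp(c_2\|t\|^2)$ for all real $t$. If $c_2<0$ this contradicts (ii) for $Z$, and if $c_2>0$ it contradicts (ii) for $\widetilde Z$. Hence $\varphi_Z=\varphi_{\widetilde Z}$.

Finally, $\varphi_{Z_1}\cdot(\varphi_F-\varphi_{\widetilde F})=0$ on $\mathbb R$, and the zeros of $\varphi_{Z_1}$ are isolated. By continuity, $F=\widetilde F$. $\blacksquare$

## B Proofs of Theorem 1 and Proposition 2

### B.1 Proof of Theorem 1

Let $z_e=g(\alpha_e,\psi_e)$ and $\widehat z_e=\widehat g(\widehat\alpha_e,\widehat\psi_e)$. For a mover $i$, let $j,j'$ be her firms, $m(i)$ her color, and $\kappa_i=\kappa(\psi_j,\psi_{j'})$.

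**Step 1: two laws of large numbers.** Evaluate (2) at the truth. Given $A$, the terms in the innermost sum are bounded and have mean zero, and each is independent of all but a bounded number of the others. So each integral has expectation $O(1/n)$. The contribution of radius $\rho$ is at most $4\cdot2^{-\rho}$. Hence $Q(g,F,A)\to0$ in probability, and by Assumption 1 so does $Q(\widehat g,\widehat F,\widehat A)$.

Next fix a radius $\rho$ and a constant $K$. For each mover $i$, choose one of her matches, and let $s_i$ be the shape of its neighborhood. Let $x_i$ collect $\psi_j$, $\psi_{j'}$, and the error-free wages in that neighborhood of movers whose color is not $m(i)$. We claim that

$$\sup_\Psi\ \frac1n\sum_{\text{movers }i}\Big[\kappa_i\int\Psi(s_i,x_i,\alpha)\,d\nu(\alpha)-\Psi(s_i,x_i,\alpha_i)\Big]\le o_p(1), \tag{6}$$

where $\Psi$ ranges over functions with values in $[0,1]$ that are $K$-Lipschitz in $(x,\alpha)$.

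To see this, take one $\Psi$ and one color. Condition on the types of all workers not of that color, which fixes $x_i$ for the movers of that color. Then reveal those movers' types one at a time. By Assumption 3, their contribution to the sum is bounded above by a martingale with bounded increments, which is $O_p(n^{1/2})$. The number of colors is bounded, so (6) holds for a single $\Psi$.

On any cube, finitely many functions $\Psi$ approximate all the others uniformly. When $A\in\mathcal A_n$, arguments outside a large cube contribute arbitrarily little to both terms in (6). This proves the claim.

It suffices to prove the theorem along a further subsequence of any given subsequence. Choose one along which, almost surely, $A\in\mathcal A_n$ eventually, both values of $Q$ tend to zero, and (6) holds with $o(1)$ on the right for all integers $\rho$ and $K$. Fix such an outcome. The rest of the argument is deterministic, and we may again pass to subsequences.

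**Step 2: the two models have the same local distributions of error-free wages.** For each radius $\rho$ and shape $s$, consider the measures

$$\frac1n\sum_{e\in s}\delta_{z_{e,\rho}}\qquad\text{and}\qquad\frac1n\sum_{e\in s}\delta_{\widehat z_{e,\rho}}. \tag{7}$$

They have the same mass. Each match lies in a bounded number of neighborhoods, and $A,\widehat A\in\mathcal A_n$. So their integrals of $\exp(c\|\cdot\|^2)$ are bounded in $n$, for some $c>0$ that depends on $\rho$.

Pass to a subsequence along which all these measures converge weakly, as do $F$ and $\widehat F$. For each shape with positive limiting mass, let $Z$ and $\widetilde Z$ have the normalized limits as distributions. Since both values of $Q$ tend to zero, these pairs satisfy the convolution identity in Lemma 2, with the limits of $F$ and $\widehat F$ as error laws.

We now verify conditions (i) and (ii) of that lemma. If $e=(i,j)$ is a match of a mover, then

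$$z_e=g\big(g(\cdot,\psi_{j'})^{-1}(z_{ij'}),\,\psi_j\big).$$

Replace $\psi_j$ and $\psi_{j'}$ by $R_j^{m(i)}(z)$ and $R_{j'}^{m(i)}(z)$, constructed from $g$ and the true mean firm type. This gives a predictor of $z_e$ from the other wages in the neighborhood of radius $4k+2$. By Lemma 1, its Lipschitz constant is bounded in $n$, and its mean absolute error over movers' matches is at most $C\lambda^k$.

Draw a shape $s$ of radius $4k+2$ whose marked match belongs to a mover, with probability proportional to its limiting mass, and then draw $Z=(Z_1,W)$. The normalized measures converge in the Wasserstein distance $W_1$, so

$$\inf_h\mathbb E|Z_1-h(s,W)|\le C\lambda^k. \tag{8}$$

The distribution of $Z_1$ in (8) does not depend on $k$. Fix $t\in\mathbb C$, and approximate $\exp(\boldsymbol itZ_1)$ in $L^1$ by bounded Lipschitz functions of $Z_1$. Then (8) implies

$$\inf_h\mathbb E|\exp(\boldsymbol itZ_1)-h(s,W)|\to0\quad\text{as }k\to\infty.$$

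If (i) failed at $t$, this infimum would be at least $\frac12\mathbb E|\exp(\boldsymbol itZ_1)|>0$ for every $k$. If (ii) failed, the left side of (8) would be at least $\sqrt{2v/\pi}$ for every $k$. So both conditions hold. The same argument applies to $\widetilde Z$, using $\widehat g$ and $\widehat A$.

By Lemma 2, $\widehat F$ and $F$ have the same limit, which proves the first claim of the theorem. The two measures in (7) also have the same limit. Since they have equal mass and uniformly integrable first moments,

$$\frac1n\sum_e\big[\Psi_e(z)-\Psi_e(\widehat z)\big]\to0 \tag{9}$$

whenever $\Psi_e$ is a function of the wages in a neighborhood of $e$ of fixed radius, depends on $e$ only through its shape, and has a Lipschitz constant that is bounded in $n$. The functions $\Psi_e$ may change with $n$.

**Step 3: applying the fitted model to the true wages.** Fix $k$. From now on, construct $R_j^m$ from $\widehat g$ and $c=\frac1J\sum_j\widehat\psi_j$. Define

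$$u_j^m(\alpha)=\widehat g\big(\cdot,R_j^m(z)\big)^{-1}\big(g(\alpha,\psi_j)\big).$$

Write $u_j=u_j^1$, $b_j=R_j^1(z)$, and $a_e=u_{j(e)}(\alpha_e)$. Each $u_j^m$ is $L^2$-Lipschitz in $\alpha$, and

$$|u_j^m(\alpha)-u_j(\alpha)|\le L^2|R_j^m(z)-b_j|. \tag{10}$$

For a match $e$ at firm $j$, we have $u_j^m(\alpha_e)=\widehat g(\cdot,R_j^m(z))^{-1}(z_e)$. Both this quantity and $R_j^m(z)$ are local Lipschitz functions of $z$. If we evaluate these functions at $\widehat z$ instead, Lemma 1 shows that they are on average within $C\lambda^k$ of $\widehat\alpha_e$ and $\widehat\psi_j$, respectively.

By (9), each of the following three quantities is therefore at most $C\lambda^k+o(1)$:

$$\frac1n\sum_m\sum_e\big|R^m_{j(e)}(z)-b_{j(e)}\big|, \tag{11}$$

$$\frac1n\sum_{\text{movers }i}\big|u_j^{m(i)}(\alpha_i)-u_{j'}^{m(i)}(\alpha_i)\big|, \tag{12}$$

$$W_1\Big(\frac1n\sum_e\delta_{(a_e,\,b_{j(e)})},\ \frac1n\sum_e\delta_{(\widehat\alpha_e,\,\widehat\psi_e)}\Big). \tag{13}$$

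For (12) we use that a mover has the same fitted type in both of her matches. For (13) we use that $W_1$ is a supremum over 1-Lipschitz test functions.

**Step 4: most firms share the same map.** Define the pseudometric

$$\Delta(j,j')=\int\min\{1,|u_j(\alpha)-u_{j'}(\alpha)|\}\,d\nu(\alpha).$$

By Lemma 1(i), the function $\min\{1,|u_j^{m(i)}(\alpha)-u_{j'}^{m(i)}(\alpha)|\}$ has the form $\Psi(s_i,x_i,\alpha)$ in (6), with $\rho=4k+2$ and $K$ bounded in $n$. Combining (6) with (12), and then using (10) and (11), gives

$$\frac1n\sum_{\text{movers }i}\kappa_i\,\Delta(j,j')\le C\lambda^k+o(1). \tag{14}$$

Now let $k$ grow with $n$, slowly enough that both (13) and the left side of (14) tend to zero. The function $\kappa$ is bounded away from zero on compact sets, and $A\in\mathcal A_n$. So the left side of (14) still tends to zero when the weights $\kappa_i$ are dropped.

For any partition of the firms, (4) shows that the number of movers joining different cells is at least $\gamma/(2J)$ times the number of ordered pairs of firms in different cells. Apply this to the partition by the value of $\lfloor u_j(\alpha)+U\rfloor$, with $U$ uniform on $[0,1]$. Two numbers $x$ and $x'$ fall in different cells with probability $\min\{1,|x-x'|\}$. Integrating over $U$ and over $\alpha\sim\nu$ yields

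$$\frac1{J^2}\sum_{j_1,j_2}\Delta(j_1,j_2)\le\frac2{\gamma J}\sum_{\text{movers }i}\Delta(j,j')\to0.$$

Hence there is a firm $j_0$, depending on $n$, such that $\frac1J\sum_j\Delta(j,j_0)\to0$.

**Step 5: conclusion.** Since (13) tends to zero, and both measures in it have $n$ equally weighted atoms, there are permutations $\sigma$ such that

$$\frac1n\sum_e\big(|a_e-\widehat\alpha_{\sigma(e)}|+|b_{j(e)}-\widehat\psi_{\sigma(e)}|\big)\to0. \tag{15}$$

Let $\tau$ be any sequence of permutations. Draw $e$ uniformly and set $e'=\tau(e)$, which is also uniform. Probabilities below refer to this draw.

Each of $j(e)$ and $j(e')$ takes any given value with probability at most $D/J$. By Step 4 and the triangle inequality through $j_0$, $\Delta(j(e),j(e'))\to0$ in probability.

Fix $B>0$ and $\eta\in(0,1)$. Suppose that $|\alpha_e|\le B$ and $|u_{j(e)}(\alpha_e)-u_{j(e')}(\alpha_e)|>2\eta$. Then the two maps differ by more than $\eta$ on the open interval of radius $\eta/(2L^2)$ around $\alpha_e$. Because $\alpha_e$ lies in the compact set $[-B,B]\cap\operatorname{supp}\nu$, the $\nu$-measure of this interval is bounded below by a positive constant that depends only on $B$ and $\eta$. So $\Delta(j(e),j(e'))$ is bounded away from zero on this event, whose probability must therefore vanish.

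Since $\alpha_e$ is tight, it follows that $u_{j(e')}(\alpha_e)-a_e\to0$ in probability. By the definition of $u_j$, and then by (15),

$$G_{e,e'}=\widehat g\big(u_{j(e')}(\alpha_e),\,b_{j(e')}\big)=\widehat g\big(a_e,\,b_{j(e')}\big)+o_p(1)=\widehat G_{\sigma(e),\sigma(e')}+o_p(1).$$

Both $G_{e,e'}$ and $\widehat G_{\sigma(e),\sigma(e')}$ have bounded fourth moments, because $A,\widehat A\in\mathcal A_n$. Their difference therefore tends to zero in mean square. The permutation $\sigma$ does not depend on $\tau$, so choosing the worst $\tau$ for each $n$ gives (3). $\blacksquare$

### B.2 Proof of Proposition 2

All the quantities are unchanged by a common permutation of rows and columns, so we may take $\sigma$ in (3) to be the identity. Averaging over the $n$ cyclic shifts $\tau$ gives

$$\frac1{n^2}\sum_{e,e'}\big(\widehat G_{e,e'}-G_{e,e'}\big)^2\overset p\longrightarrow0.$$

Row means, column means and interactions are orthogonal projections of the matrix, so their errors also vanish in mean square. So do the errors on the diagonal, by taking $\tau$ to be the identity. Since second moments are bounded in probability, parts (i) to (iii) follow. Part (iv) follows from (3) and the Cauchy–Schwarz inequality. $\blacksquare$

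## C Proof of Proposition 3

**Errors.** We apply Lemma 2 to the error-free wages on admissible trees. They are bounded, so the moment condition and condition (ii) hold.

For condition (i), take a path of three matches and let $Z_1$ be the middle wage. For any $\eta>0$, the event that both outer wages exceed $\max g-\eta$ has positive probability. By (c) and compactness, as $\eta\to0$ this event forces the types in the middle match toward $(\alpha^*,\psi^*)$, and hence $Z_1$ toward $\max g$. For each $t\in\mathbb C$, the mean of $\exp(\boldsymbol itZ_1)$ on this event is thus non-zero for small $\eta$. The same holds in the second structure.

Hence $F=\widetilde F$, and error-free wages have the same distribution in both structures. Comparing supports, a wage pattern on an admissible tree is feasible in one structure if and only if it is feasible in the other. In particular, $\max g=\max\widetilde g$.

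**Certificates.** Following the rounds in (d) for the first structure, we attach to each type a rooted tree with wages on its matches. We call it the type's *certificate*.

- For $\psi^*$, take a single match with wage $\max g$, rooted at the firm.
- For a worker type $\alpha$ reached from $\psi$, join a new worker to the root of the certificate of $\psi$, with wage $g(\alpha,\psi)$. This worker is the new root.
- For a firm type $\psi$ reached from $\alpha_1,\dots,\alpha_r$, join a new firm to the roots of disjoint copies of their certificates, with wages $g(\alpha_1,\psi),\dots,g(\alpha_r,\psi)$. This firm is the new root.

Worker roots have one match and firm roots have at most $r$, so all the trees used below are admissible. Each certificate is feasible in the first structure, where by (a), (b) and (c) it forces the intended type at the root. It is therefore feasible in the second structure.

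We show by induction that it also forces the root type in the second structure, and we call that type $u(\alpha)$ or $v(\psi)$. For $\psi^*$ this follows from (c), and for worker types from (a).

Moreover, $u$ is injective on the worker types treated so far. Indeed, if $u(\alpha)=u(\alpha')$, merge the roots of the two certificates. The resulting pattern is feasible in the second structure, hence in the first, which forces $\alpha=\alpha'$. In the certificate of a firm type, $u(\alpha_1),\dots,u(\alpha_r)$ are thus distinct, and (b) forces the root type. This completes the induction.

**Wages.** Join the roots of the certificates of $\alpha$ and $\psi$ by a match with wage $y$. The pattern is feasible in the first structure exactly when $(\alpha,\psi)\in\mathcal M$ and $g(\alpha,\psi)=y$. It is feasible in the second exactly when $(u(\alpha),v(\psi))\in\widetilde{\mathcal M}$ and $\widetilde g(u(\alpha),v(\psi))=y$. These two statements are therefore equivalent.

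**Bijectivity.** We have shown that $u$ is injective. If $v(\psi)=v(\psi')$, then $\psi$ and $\psi'$ match with the same worker types and pay them the same wages. Any firm type other than $\psi^*$ matches with at least $r$ worker types, so (b) gives $\psi=\psi'$.

For surjectivity, follow the rounds in (d) for the second structure, which start from $v(\psi^*)$. Suppose $\widetilde\alpha$ can match with $v(\psi)$ at wage $y$. The certificate of $\psi$, extended by a worker paid $y$, is feasible in the second structure and hence in the first. So $g(\alpha,\psi)=y$ for some $\alpha$, and (a) gives $\widetilde\alpha=u(\alpha)$.

Likewise, suppose $\widetilde\psi$ can match with $r$ distinct types $u(\alpha_1),\dots,u(\alpha_r)$. Joining their certificates to a new firm shows that some $\psi$ pays $\alpha_1,\dots,\alpha_r$ the corresponding wages. Then (b) gives $\widetilde\psi=v(\psi)$. Hence $u$ and $v$ are onto. $\blacksquare$
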